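\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\proj}[1]{\mathbb{P}^{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathsf K}
\newcommand{\LL}{\mathsf L}
\newcommand{\QK}{\mathsf{QK}}
\newcommand{\QB}{\mathsf{QB}}
\newcommand{\sm}{\setminus}

\title{\textbf{Which Schrijver graphs\\are projective quadrangulations?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kaiser and Stehl\'{\i}k constructed a spanning subgraph $QG(n,k)$ of
  the Schrijver graph $SG(n,k)$ that quadrangulates the projective
  space $\proj{n-2k}$. We show that, except in dimension two, no edges
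  have to be deleted: $SG(n,k)$ itself is a quadrangulation of
  $\proj{n-2k}$ if and only if $k=1$ or $n\neq 2k+2$. We also describe
  $QG(n,k)$ without recursion and prove the conjecture that it is
  edge-critical, by identifying it with the graph $XG(n,k)$ from their
  later work.
\end{abstract}


\section{Introduction}
\label{sec:intro}

Let $k\geq1$ and $n>2k$. A subset of $[n]=\{1,\dots,n\}$ is
\emph{stable} if it is independent in the cycle $C_n$. The
\emph{Kneser graph} $KG(n,k)$ is the disjointness graph of the
$k$-subsets of $[n]$, and the \emph{Schrijver graph} $SG(n,k)$ is its
subgraph induced by the family $V(n,k)$ of stable $k$-sets. Both graphs
are $(n-2k+2)$-chromatic, by theorems of Lov\'asz~\cite{Lov78} and
Schrijver~\cite{Sch78}.

Kaiser and Stehl\'{\i}k~\cite{KS15} introduced quadrangulations of
spaces of any dimension (the definition is recalled in
Section~\ref{sec:top}), and proved that a non-bipartite quadrangulation
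of $\proj d$ needs at least $d+2$ colours. They found such a
quadrangulation of $\proj{n-2k}$ with a homomorphism to $SG(n,k)$.
In~\cite{KS17} they found one that is a spanning subgraph of $SG(n,k)$,
and called it $QG(n,k)$.

Our main result replaces the spanning subgraph by the whole graph, in
all the cases where this is possible.

\begin{theorem}\label{t:main}
  Let $k\geq1$ and $n>2k$. The graph $SG(n,k)$ embeds in $\proj{n-2k}$
  as a quadrangulation if and only if $k=1$ or $n\neq 2k+2$.
\end{theorem}

The exceptions are the $4$-chromatic Schrijver graphs other than $K_4$,
which are excluded by Euler's formula. Quadrangulations contained in
them were studied by Simonyi and Tardos~\cite{ST20}.

The paper~\cite{KS17} asks for a direct definition of $QG(n,k)$ and
conjectures that this graph is \emph{edge-critical}, meaning that all
its proper subgraphs have smaller chromatic number. Kaiser and
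Stehl\'{\i}k later defined an explicit edge-critical spanning subgraph
$XG(n,k)$ of $SG(n,k)$~\cite{KS20,KS22}. In~\cite{KS22} they announced
a paper that would relate it to $QG(n,k)$ and show that it is a
quadrangulation; we know of no published proof. We prove the announced
statement on the way to Theorem~\ref{t:main}, and settle both problems
of~\cite{KS17}.

\begin{theorem}\label{t:critical}
  Let $k\geq1$ and $n>2k$.
  \begin{enumerate}[label=(\roman*)]
  \item $XG(n,k)$ is a quadrangulation of $\proj{n-2k}$, and
    $QG(n,k)=XG(n,k)$. In particular, $QG(n,k)$ is edge-critical.
  \item If $n\geq 2k+4$, the remaining edges of $SG(n,k)$ can be added
    to $XG(n,k)$ one at a time so that every intermediate graph is a
    quadrangulation of $\proj{n-2k}$.
  \end{enumerate}
\end{theorem}

The criticality of $XG(n,k)$ is a theorem of~\cite{KS22}, which we use
and do not reprove.

Section~\ref{sec:top} collects the topological tools, and
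Section~\ref{sec:combin} encodes stable sets by monotone sequences. In
Section~\ref{sec:construction} we embed $XG(n,k)$ by cutting a sphere
with axis-parallel boxes. The properties of this embedding are listed
in Theorem~\ref{t:emb}. Section~\ref{sec:edges} inserts the other edges
by local operations in dimension at least four, gives a separate
construction in dimension three, and ends with the proof of
Theorem~\ref{t:main}. Two questions are posed in
Section~\ref{sec:conclusion}. Throughout, $d=n-2k$.


\section{Topological preliminaries}
\label{sec:top}

As in~\cite{KS15}, triangulations are generalised simplicial complexes:
each simplex has distinct vertices, but different faces may have the
same vertex set. In a triangulated $d$-manifold, faces of dimension $d$
and $d-1$ are called \emph{facets} and \emph{ridges}. A
\emph{quadrangulation} is a simple spanning subgraph $G$ of the
$1$-skeleton whose intersection with each facet is a complete bipartite
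graph on $d+1$ vertices with at least one edge
(see~\cite{KS15,KLNNO}). An edge of the complex outside $G$ may be
parallel to an edge of $G$. This happens already for $K_4$ in $\proj2$.

\begin{theorem}[{\cite[Lemma~3.2 and Theorem~1.1]{KS15}}]\label{t:ks}
  Let $\KK$ be an antipodally symmetric triangulation of $S^d$ in which
  no face contains two antipodal vertices. Suppose its vertices are
  coloured black and white so that antipodal vertices have different
  colours and no facet is monochromatic. Then the images of the
  black--white edges in the antipodal quotient of $\KK$ form a
  non-bipartite quadrangulation $G$ of $\proj d$, and
  $\chi(G)\geq d+2$.
\end{theorem}

We shall describe $\KK$ through its dual. All balls below are piecewise
linear. Call a finite covering of a $d$-sphere \emph{simple} if,
whenever $s\geq1$ of its members have a common point, their
intersection is a ball of dimension $d+1-s$ whose boundary consists
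exactly of its points that lie in a further member. The intersections
are then the cells of a regular cell complex, whose face poset is
opposite to that of the nerve. The two complexes have the same
barycentric subdivision, so the nerve triangulates the sphere. If the
antipodal map permutes the members and fixes no cell, the homeomorphism
can be chosen equivariant, by building it on one pair of cells at a
time.

A \emph{box} is a product of closed intervals. A coordinate is
\emph{fixed} if its interval is a point, and \emph{free} otherwise.
Setting a free coordinate to an end of its interval gives a \emph{side}
of the box. We use two standard facts; see~\cite[Chapter~3]{RS72}.
\begin{enumerate}[label=(T\arabic*)]
\item\label{i:sides} If a set of sides of a $q$-dimensional box
  contains exactly one side from some opposite pair, then its union is
  a $(q-1)$-ball. The boundary of this ball is the set where it meets
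  the remaining sides.
\item\label{i:shell} If $Z\subseteq\sigma$ are $q$-balls and
  $Z\cap\partial\sigma$ is a $(q-1)$-ball, then the closure of
  $\sigma\sm Z$ is a $q$-ball.
\end{enumerate}

Edges will be added by the following operation. It is known as the
$0$--$2$ move in dimension three, and is a form of the dipole insertion
of Ferri and Gagliardi~\cite{FG82}. Let $\alpha$ be a $(d-2)$-face of a
triangulated closed $d$-manifold. Let $\tau=\alpha+v$ and
$\tau'=\alpha+v'$ be ridges containing $\alpha$, whose additional
vertices $v,v'$ are distinct. The facets containing $\alpha$ form a
cyclic sequence, which $\tau$ and $\tau'$ divide into two arcs. To
\emph{fold along $\tau$ and $\tau'$}, give each arc its own copy of
$\alpha$, $\tau$ and $\tau'$, attach a new $d$-simplex $\alpha+v+v'$ to
each copy of $\tau\cup\tau'$, and glue the two new simplices to each
other along all their remaining ridges.

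\begin{lemma}\label{l:fold}
  A fold preserves the homeomorphism type. If $d\geq4$, its only effect
  on the $1$-skeleton is one new edge, joining $v$ to $v'$.
\end{lemma}
\begin{proof}
  The facets containing $\alpha$, glued along the ridges containing
  $\alpha$, form a ball whose interior is embedded in the manifold. The
  disc $\tau\cup\tau'$ cuts it into two balls, and the fold inserts a
  third ball between them. Thus a ball is replaced by a ball with the
  same boundary. The only duplicated faces are $\alpha,\tau,\tau'$,
  which have dimension at least two if $d\geq4$. All other new faces
  contain the new edge $vv'$.
\end{proof}


\section{Combinatorial preliminaries}
\label{sec:combin}

We first recall the graph $XG(n,k)$ from~\cite{KS22}. Disjoint sets
$A,B\in V(n,k)$ are \emph{interlacing} if their elements alternate
around $C_n$. A cyclic interval $[e,c]=\{e,\dots,n,1,\dots,c\}$ is
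\emph{admissible} if $c,e\notin A\cup B$ and it contains exactly $c$
elements of each of $A$ and $B$. \emph{Switching} at it exchanges $A$
and $B$ inside it. The pair $AB$ is an edge of $XG(n,k)$ if it can be
made interlacing by switching at admissible intervals
$[e_1,c_1],\dots,[e_m,c_m]$, where $m\geq0$ and
\[
  1\leq c_1<\dots<c_m\leq k-1,\qquad k+1\leq e_m<\dots<e_1\leq n.
\]

\begin{theorem}[{\cite[Theorem~1.1]{KS22}}]\label{t:xg}
  The graph $XG(n,k)$ has chromatic number $d+2$ and is edge-critical.
\end{theorem}

The following encoding is obtained by iterating the map $g_n$
of~\cite{KS17}. Let $P=\{-1,0,1,\dots,d\}$. A \emph{code} is a sequence
$a_1\leq\dots\leq a_k$ in $P$ in which $-1$ occurs at most once. In
each maximal run of equal entries, call the indices alternately
\emph{high} and \emph{low}, starting with high. Put
\[
  x_c=\begin{cases}
    k+c+a_c & \text{if $c$ is high,}\\
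    k+1-c & \text{if $c$ is low.}
  \end{cases}
\]
Low indices give elements smaller than $k$, and high indices give
elements between $k$ and $n$. For example, the code $(0,2,2,2)$ gives
the elements $5,8,2,10$.

\begin{lemma}\label{l:code}
  The map $a\mapsto\{x_1,\dots,x_k\}$ is a bijection from the set of
  codes to $V(n,k)$.
\end{lemma}
\begin{proof}
  Two consecutive indices are never both low, and if both are high then
  their entries differ. So two elements of the same kind differ by at
  least $2$. If $k-1$ occurs, then $a_1=a_2\geq0$, and $k$ does not
  occur. The elements $1$ and $n$ can only come from the index $k$, so
  they do not both occur. Hence the image is a stable $k$-set. Its
  elements below $k$ determine the low indices, and the other elements
  then determine the code. Finally, there are
  $\binom{n-k}{k}+\binom{n-k-1}{k-1}=|V(n,k)|$ codes.
\end{proof}

The codes of sets $A,A',B$ are denoted by $a,a',b$. Observe that
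$n\in A$ exactly when $d$ occurs in $a$ an odd number of times, and
that $A\in V(n-1,k)$ exactly when $a_k<d$. If $a_k=d$ and $n\notin A$,
then $1\in A$.

Call $A$ and $B$ \emph{compatible} if
\begin{enumerate}[label=(C\arabic*)]
\item\label{i:c1} $a_c\leq b_{c+1}$ and $b_c\leq a_{c+1}$ for all
  $c<k$, and
\item\label{i:c2} no value has its first occurrence at the same index
  in $a$ and in $b$.
\end{enumerate}

\begin{lemma}\label{l:compatible}
  Every compatible pair is an edge of $XG(n,k)$.
\end{lemma}
\begin{proof}
  Write $x_c$ and $x'_c$ for the elements of $A$ and $B$. If $a_c=b_c$,
  then by~\ref{i:c1} and~\ref{i:c2} the first occurrences of this value
  are exactly one index apart, so $c$ is high in exactly one of the
  codes. If $c$ were low in both codes, we would have
  $a_c=a_{c-1}\leq b_c=b_{c-1}\leq a_c$, contrary to the previous
  sentence. So every index is high in at least one code, and
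  $x_c\neq x'_c$. By~\ref{i:c1}, the high elements of $A\cup B$ increase
  strictly with the index. Therefore $A\cap B=\emptyset$.

  Let $U_r=\{x_c,x'_c: c\leq r\}$. For $r<k$, the largest element of
  $U_r$ has index $r$, and the next larger element of $A\cup B$ has
  index $r+1$. Call $r$ \emph{bad} if these two elements both lie in
  $A$ or both lie in $B$. In that case choose an integer $e_r$ strictly
  between them.

  If $r+1$ is low in one code, say in $a$, then $r$ is high in $a$ and
  $a_r=a_{r+1}\geq b_r$. The two elements in question are then $x_r$
  and $x'_{r+1}$, so $r$ is not bad. Consequently $k-r\notin A\cup B$
  for bad $r$. The interval $[e_r,k-r]$ contains exactly the elements
  of index greater than $r$, so it is admissible.

  Switch at these nested intervals for all bad $r$. Afterwards no $r$
  is bad, and the two elements of each index still lie in different
  sets. Now $U_{r+1}$ arises from $U_r$ by adding two elements on the
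  right, or one on each side. Since $|U_r|$ is even, induction shows
  that the two sets alternate on every $U_r$.
\end{proof}

The converse will follow from Theorem~\ref{t:emb}. Next we introduce
two \emph{moves} on codes, with the convention $a_{k+1}=d+1$:
\begin{enumerate}[label=(M\arabic*)]
\item\label{i:m1} replace $a_c$ by a value $l$ with $a_c<l<a_{c+1}$;
\item\label{i:m2} replace both $a_{c-1}$ and $a_c$ by $l=a_c+1$, where
  $c\geq2$ and $l\leq\min(a_{c+1},d)$.
\end{enumerate}
In both cases we say that the move is made \emph{at} $c$. Moves
increase the sum of the code.

\begin{lemma}\label{l:moves}
  Let $k\geq2$ and let $B\in V(n,k)$ with $n\notin B$. Let $\mathcal A$
  be the family of sets in $V(n,k)$ that contain $n$ and are disjoint
  from $B$. Any two members of $\mathcal A$ are connected within
  $\mathcal A$ by moves and their inverses.
\end{lemma}
\begin{proof}
  We start with the following claim. \emph{Let $n\in A$ and
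  $z\in\{2,\dots,n-2\}\sm A$. Suppose that either $z<k$ and
  $z-1\notin A$, or $z>x_1$ and $z+1\notin A$. Then some move turns $A$
  into a subset of $A\cup\{z\}$ containing $z$ and $n$.}

  If $z<k$, let $c=k+1-z$. The indices $c$ and $c+1$ are high, so
  $a_c<a_{c+1}$ and we can apply~\ref{i:m2} at $c$. The index $c-1$ now
  gives the old element $x_c$, the index $c$ gives $z$, and nothing
  else changes.

  If $z>x_1$, let $c<c'$ be the successive high indices with
  $x_c<z<x_{c'}$. Then $c'\leq c+2$ and $x_{c'}\geq z+2$. If $c'=c+2$
  and $z=x_c+1$, then $a_{c+2}>a_{c+1}=a_c$, and~\ref{i:m2} at $c+1$
  replaces $x_c$ by $z$. Otherwise $l=z-k-c'+1$ satisfies
  $a_{c'-1}<l<a_{c'}$, and~\ref{i:m1} at $c'-1$ replaces $x_{c'-1}$ by
  $z$. This proves the claim.

  Every member of $\mathcal A$ can be turned into the lexicographically
  first member by replacing its elements one at a time, from the
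  smallest to the largest. All the intermediate sets lie in
  $\mathcal A$. So it suffices to connect $A,A'\in\mathcal A$ when
  $S=A\cup A'$ has $k+1$ elements.

  If $S$ contains consecutive elements $u,u+1$, then $A$ and $A'$ are
  its only stable $k$-subsets. Apply the claim to $S\sm\{z\}$, with
  $z=u$ if $u<k$ and $z=u+1$ otherwise. If $S$ is stable, let $z_0$ be
  its least element that is at least $k$; note that $z_0\leq x_1<n$.
  For every $z\in S\sm\{z_0,n\}$, the claim gives a move from
  $S\sm\{z\}$ to another subset of $S$ containing $n$. As moves
  increase the sum of the code, both $A$ and $A'$ are eventually taken
  to $S\sm\{z_0\}$.
\end{proof}


\section{Constructing the critical embedding}
\label{sec:construction}

Let $G$ be a quadrangulation of a triangulated manifold. A facet is a
\emph{star at} its vertex $A$ if its edges in $G$ are precisely its
edges at $A$. Distinct vertices $A,A'$ are \emph{linked} if some ridge
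$\beta$ lies in facets $\beta+A$ and $\beta+A'$ that are stars at $A$
and $A'$, respectively.

\begin{theorem}\label{t:emb}
  For $k\geq2$ and $d\geq1$, there is a triangulation $\LL$ of
  $\proj d$ with a quadrangulation $G$ such that:
  \begin{enumerate}[label=(\roman*)]
  \item $G=XG(n,k)$, and its edges are exactly the compatible pairs.
  \item If $n\in A$, then every facet containing $A$ is a star at $A$.
  \item Suppose that a move turns $A$ into $A'$. If $n\in A\cap A'$, or
    if the move is~\ref{i:m1} with $c=k$ and $l=d$, then $A$ and $A'$
    are linked.
  \end{enumerate}
\end{theorem}

The construction is a geometric version of the iterated generalised
Mycielski construction used in~\cite{KS15,KS22}. It takes place on
\[
  \Sigma=\bigl\{y\in[-1,1]^P:\ \max\nolimits_l y_l=1,\
  \min\nolimits_l y_l=-1\bigr\}.
\]
Projecting along the all-ones vector and normalising identifies
$\Sigma$ with $S^d$, and $y\mapsto-y$ with the antipodal map.

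Given $y\in[-1,1]^P$ with $\max_l y_l=1$, produce a code as follows.
\begin{itemize}
\item In step $1$, choose $a_1$ with $y_{a_1}=1$.
\item In step $c=2,\dots,k$, let $m=\max(a_{c-1},0)$ and test
  $l=d,d-1,\dots,m+1$ in turn for the inequality
  \[
    (-1)^{c-1}y_l\geq t(a_1,\dots,a_{c-1};l).
  \]
  Stop at the first $l$ that passes and put $a_c=l$. If all fail, put
  $a_c=m$. When equality holds in a test, either outcome is allowed.
\end{itemize}
The thresholds $t(a_1,\dots,a_{c-1};l)$ are fixed numbers, all
distinct, and those of step $c$ are within $\varepsilon$ of $1/c$. Here
$\varepsilon=1/(10k^2)$, and $\approx$ will mean equality up to
$\varepsilon$.

Let $X_A$ be the set of points at which the procedure can produce the
code of $A$. The code determines all the tests and their outcomes, so
$X_A$ is a box. It is nonempty, because each threshold is smaller than
those of earlier steps. We call $X_A$ a \emph{black box} and $-X_A$ a
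\emph{white box}. The number $1$ and the signed thresholds
$(-1)^{c-1}t$ are the \emph{black values}, and their negatives are the
\emph{white values}. Black values differ from white values by more than
$2\varepsilon$. Every end of an interval of $X_A$ is black or equals
$-1$.

\begin{lemma}\label{l:boxes}
  \begin{enumerate}[label=(\roman*)]
  \item If $s\geq1$ black boxes have a common point, their intersection
    $X$ has exactly $s$ fixed coordinates, all with black values. A
    point of $X$ lies in a further black box if and only if some free
    coordinate is at a black end of its interval. The same holds with
    white in place of black.
  \item If $X_A$ meets $-X_B$, then $A$ and $B$ are compatible.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) View the procedure as a decision tree, and consider the paths to
  the $s$ given leaves. If they make $f$ different choices in step $1$,
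  then exactly $s-f$ tests occur on them with both outcomes. The
  choices fix $f$ coordinates at $1$, and each of these tests fixes a
  coordinate at its signed threshold. Since the thresholds are
  distinct, these $s$ coordinates are distinct and no other interval is
  a point. A point of $X$ lies in a further box exactly when it allows
  a decision that leaves these paths. This means that a free coordinate
  equals $1$ or gives equality in a test on one of the paths.

  (ii) Let $y$ be a common point. Suppose that $l$ first occurs in $b$
  at the index $c$, where $l\geq1$ or $c=1$. Then
  $(-1)^cy_l\geq1/c-\varepsilon$. So in the procedure for $A$, the
  coordinate $l$ can neither be chosen for the first time in step $c$,
  nor fail a test in step $c+1$. The latter gives $a_{c+1}\geq l$ when
  $l\geq1$ and $c<k$. As $a_2\geq0$, this proves~\ref{i:c1}, by
  symmetry. The former gives~\ref{i:c2}, except when $l=0$ and $c=2$.
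  But a violation in that case forces $a_1=b_1=-1$, which has already
  been excluded.
\end{proof}

The next lemma describes how white boxes meet a black one. Fix $A$, and
for $l\in P$ let $r_l$ be the number of entries of $a$ smaller than
$l$. Let $\beta\subseteq V(n,k)$ be a nonempty family such that
$Y=\bigcap_{B\in\beta}(-X_B)$ meets $X_A$. Call a coordinate
$l\neq a_1$ \emph{black} if both ends of its interval in $X_A\cap Y$
are black, \emph{white} if both are white, and \emph{mixed} otherwise.
Coordinates that are fixed in $Y$ are white.

\begin{lemma}\label{l:mixed}
  A coordinate $l\neq a_1$ is black if and only if $r_l\geq2$ and
  $b_{r_l}>l$ for all $B\in\beta$. If $l$ is black, then $l<d$ and
  $l+1$ is black or mixed. In particular, either all coordinates other
  than $a_1$ are white, or one of them is mixed.
\end{lemma}
\begin{proof}
  If $r_l\leq1$, then in the procedure for $A$ the coordinate $l$ is
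  either never tested or passes in step $2$. Its interval in $X_A$
  therefore contains $-1$. The lower end of its interval in $X_A\cap Y$
  then comes from $Y$ and is white.

  Let $r=r_l\geq2$, so that $l\geq1$, and put $w=(-1)^ry_l$. For $A$,
  the coordinate $l$ fails in steps $2,\dots,r$, and afterwards it
  either passes in step $r+1$ or is not tested again. So on $X_A$ the
  variable $w$ ranges over an interval $J=[w_0,w_1]$, whose ends both
  correspond to black values, with
  \[
    w_1\approx\frac1{r-1},\qquad
    w_0\approx-\frac1r\quad\text{or}\quad w_0\approx\frac1{r+1}.
  \]
  Let $B\in\beta$. Its procedure is applied to $-y$, so a test of $l$
  in step $c$ reads $(-1)^{c-r}w\geq t$ with $t\approx1/c$.
  By~\ref{i:c1}, $b_{r-1}\leq a_r<l$. Thus $l$ fails in steps
  $2,\dots,r-1$, and these failures are possible throughout $J$.
  Considering step $r$, we find that the range of $w$ on $-X_B$
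  \begin{equation}\label{eq:range}
    \begin{cases}
      \text{contains $J$} & \text{if $b_r>l$,}\\
      \text{meets $J$ in $[t,w_1]$} & \text{if $b_r=l$,}\\
      \text{lies in $\{w\leq t\}$} & \text{if $b_r<l$,}
    \end{cases}
  \end{equation}
  where $t\approx1/r$ is an interior point of $J$. This proves the
  first assertion.

  If $l$ is black, then $l<b_{r_l}\leq d$. Moreover
  $r_{l+1}\geq r_l\geq2$, so $l+1\neq a_1$ and $b_{r_{l+1}}\geq l+1$
  for all $B\in\beta$. By~\eqref{eq:range} applied to $l+1$, the end
  $w_1$ of that coordinate survives in $X_A\cap Y$, so $l+1$ is not
  white. For the last assertion, consider the largest black coordinate,
  if there is one.
\end{proof}

We now define the covering of $\Sigma$. Put $z(y)=(-1)^{k-1}y_d$, and
let $\Sigma^+$ and $\Sigma^-$ be the parts of $\Sigma$ where $z\geq0$
and $z\leq0$. We have $n\in A$ exactly when $d$ is first chosen in a
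step $c\equiv k\pmod 2$. If $d$ is never chosen, it fails in step $k$.
Hence
\begin{equation}\label{eq:z}
  z\geq\tfrac1k-\varepsilon\ \text{ on $X_A$ if $n\in A$,}\qquad
  z\leq\tfrac1k+\varepsilon\ \text{ on $X_A$ if $n\notin A$.}
\end{equation}
For $n\in A$, shrink $X_A$ to a box $X'_A$ by moving every black end of
a free coordinate inwards by $\varepsilon$. The moved ends cross no
white value, and we still call them black. The set
$T_A=X'_A\cap\Sigma$ is the \emph{tile} of $A$. It is the union of the
sides $y_l=-1$ of $X'_A$. There is such a side with $l\in\{-1,0\}$, so
$T_A$ is a $d$-ball by~\ref{i:sides}. By Lemma~\ref{l:boxes}(i), it
meets no black box other than $X_A$. So the tiles are pairwise
disjoint, and by~\eqref{eq:z} they lie in $\{z>0\}$.

Let $O$ be the union of the interiors of the tiles, and set
\[
  R_A=\begin{cases}
    T_A & \text{if $n\in A$,}\\
    (X_A\cap\Sigma^-)\sm(-O) & \text{if $n\notin A$.}
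  \end{cases}
\]
The nonempty sets $R_A$ are the \emph{black cells}, and their negatives
are the \emph{white cells}. Thus $\Sigma^+$ is covered by the tiles and
the white cells $-R_B$ with $n\notin B$.

\begin{lemma}\label{l:simple}
  The cells form a simple covering of $\Sigma$, and no $d+1$ cells of
  one colour have a common point.
\end{lemma}
\begin{proof}
  First consider the covering by the sets $X_A\cap\Sigma^-$ and
  $(-X_B)\cap\Sigma^+$. Note that $0$ is neither a black nor a white
  value. A nonempty intersection of $s$ sets of the first kind is the
  union of the sides $y_l=-1$ of a box $X\cap\{z\leq0\}$ of dimension
  $d+2-s$. By~\ref{i:sides}, it is a ball of dimension $d+1-s$. Its
  boundary consists of the points where $z=0$ or a free coordinate is
  at a black end. By Lemma~\ref{l:boxes}(i), these are its points in a
  further member. The second kind is symmetric. A nonempty intersection
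  of $s$ sets of both kinds is a box $X\cap Y\cap\{z=0\}$ with exactly
  $s+1$ fixed coordinates. Each of its sides is at a black end of $X$
  or a white end of $Y$, so its boundary is again as required. This
  covering is therefore simple.

  Now insert the tiles. Let $\sigma=Y\cap\Sigma^+$ be a $q$-dimensional
  intersection of sets of the second kind that meets $T_A$. Then
  $Z=\sigma\cap T_A=Y\cap X'_A$ is a $q$-dimensional box. Its sides at
  white ends form $Z\cap\partial\sigma$, and its sides at black ends
  form $\sigma\cap\partial T_A$. If there are no black sides, the
  connected set $\sigma$ lies in the interior of $T_A$ and disappears.
  Otherwise Lemma~\ref{l:mixed} gives a mixed coordinate. Then both
  unions of sides are $(q-1)$-balls by~\ref{i:sides}, with a common
  boundary. By~\ref{i:shell}, removing the interior of $T_A$ from
  $\sigma$ leaves a $q$-ball. Its boundary consists of
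  $\sigma\cap\partial T_A$ and what remains of $\partial\sigma$. The
  tiles and their negatives are pairwise disjoint, so they can be
  inserted one at a time, and the covering stays simple.

  Suppose that $y$ lies in $d+1$ white cells. A cell $-T_B$ meets no
  other white cell, so $y\in\Sigma^+\sm O$. By simplicity $y$ is in no
  black cell, so $z(y)>0$. By Lemma~\ref{l:boxes}(i), all coordinates
  of $y$ but one have white values, and the remaining one must equal
  $1$. A white value of $y_d$ from step $c$ gives
  $z\approx(-1)^{k-c-1}/c$, which is negative for $c=k$. Hence
  $z(y)\geq1/(k-1)-\varepsilon$. By~\eqref{eq:z}, a black box $X_A$
  containing $y$ has $n\in A$. All coordinates other than $a_1$ have
  white values, so $y$ is interior to $T_A$, a contradiction. Black
  cells are symmetric.
\end{proof}

Let $\KK$ be the nerve of this covering. Its black--white edges join
compatible sets by Lemma~\ref{l:boxes}(ii); in particular, no face
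contains antipodal vertices. By Theorem~\ref{t:ks}, the antipodal
quotient $\LL$ of $\KK$ has a quadrangulation $G$ with
$\chi(G)\geq d+2$. The graph $G$ is contained in the graph of
compatible pairs, which is contained in $XG(n,k)$ by
Lemma~\ref{l:compatible}. By Theorem~\ref{t:xg}, all three graphs
coincide. This is part~(i) of Theorem~\ref{t:emb}. Part~(ii) holds
because a tile meets no other black cell. Part~(iii) rests on the
following lemma.

\begin{lemma}\label{l:link}
  If a move turns $A$ into $A'$, then some point $y\in X_A\cap X_{A'}$
  lies in $d$ white boxes.
\end{lemma}
\begin{proof}
  Let the move be made at $c$ with new value $l$, so that $r_l=c$. Let
  $c_0$ be the first index it changes: $c_0=c$ for~\ref{i:m1} and
  $c_0=c-1$ for~\ref{i:m2}. Let $\Phi$ be the side of $X_A$ on which the
  test of $l$ in step $c_0$ gives equality, or on which $y_l=1$ if
  $c_0=1$. For $c\geq2$, in the notation of the proof of
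  Lemma~\ref{l:mixed}, this is the side $w=w_0$ for~\ref{i:m1} and
  $w=w_1$ for~\ref{i:m2}.

  Some $m\in\{-1,0,1\}\sm\{a_1,l\}$ has $r_m\leq1$, so $\Phi$ contains
  a point with $y_m=-1$. Such a point lies in a white box. Choose a
  maximal family $\beta$ for which $Y=\bigcap_{B\in\beta}(-X_B)$ meets
  $\Phi$. By maximality and Lemma~\ref{l:boxes}(i), each coordinate
  other than $a_1$ and $l$ is either black or fixed in $Y$.

  Suppose that one of them is black, and let $m$ be the largest. By
  Lemma~\ref{l:mixed}, $m+1$ is not white, so $m=l-1$. Hence
  $r=r_{l-1}$ satisfies $2\leq r\leq c$ and $b_r\geq l$ for all
  $B\in\beta$. Since $b_{c-1}\leq a_c<l$, we get $r=c$. Thus $a_c<l-1$
  and the move is~\ref{i:m1}. Each $-X_B$ meets the side $w=w_0$,
  so~\eqref{eq:range} excludes $b_c=l$. Therefore $l$ is black. But
  then $l+1$ is not white, so it is black, contrary to the choice of
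  $m$.

  So $Y$ has the $d$ fixed coordinates other than $a_1$ and $l$. These
  two are free in $Y$, since they take black values on $\Phi$. Thus
  $|\beta|=d$ and $Y\cap\Phi$ is a point $y$. At $y$, the procedure can
  follow $A$ before step $c_0$ and then choose $l$. The coordinates
  above $l$ have white values, so their tests have the same outcome for
  all thresholds of a given step. Hence the entry produced in each step
  $j\geq c_0$ is $\max(a_j,l)$. The result is the code of $A'$.
\end{proof}

Let $A,A'$ be as in Theorem~\ref{t:emb}(iii), and take $y$, $\beta$ and
$Y$ from this proof. In both cases $n\in A'$, so $z(y)>0$. The arc
$\sigma=Y\cap\Sigma^+$ meets $X_{A'}$, and hence $T_{A'}$. It also
contains $y$, which lies in no tile. So it meets $\partial T_{A'}$, and
the white vertices of $\beta$ form a facet of $\KK$ with the black
vertex $A'$. If $n\in A$, the same argument applies to $A$. In the
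other case $z(y)\approx1/k$, and we can decrease $z$ to $0$ without
leaving $X_A$ or crossing a white value. So $\sigma$ meets $R_A$ at a
point with $z=0$, and again $\beta$ forms a facet with $A$. The images
of the two facets in $\LL$ show that $A$ and $A'$ are linked. The proof
of Theorem~\ref{t:emb} is complete.

\begin{proof}[Proof of Theorem~\ref{t:critical}(i)]
  For $k=1$ all the graphs concerned are $K_n$, which quadrangulates
  $\proj{n-2}$ by~\cite[Theorem~6.1]{KS15}. For $k\geq2$, the graph
  $XG(n,k)$ is a quadrangulation by Theorem~\ref{t:emb}. Since
  $\chi(QG(n,k))=d+2$ by~\cite[Theorem~1]{KS17}, it remains, by
  Theorem~\ref{t:xg} and Lemma~\ref{l:compatible}, to show that the
  edges of $QG(n,k)$ are compatible pairs. We use induction on $n$. The
  case $k=1$ is trivial, and for $d=1$ all the graphs are the odd cycle
  $SG(2k+1,k)$.

  For $d\geq2$, we recall the construction in~\cite[Section~4]{KS17}.
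  The edges of $QG(n,k)$ come from the black--white edges
  $A^\bullet B^\circ$ of a ball $\QB^\bullet(n,k)$, which is bounded by
  the sphere $\QK(n-1,k)$ defining $QG(n-1,k)$. The same ball with
  colours reversed is $\QB^\circ(n,k)$. For $k=1$, the ball
  $\QB^\bullet(n,1)$ is a cone with black apex $\{n\}$. In terms of
  codes, the operation $C\mapsto C\langle n\rangle$ of~\cite{KS17}
  replaces the last entry by $d$, and $g_n$ appends an entry $d$. With
  $n-1$ in place of $n$, the new entry is $d-1$. For $k\geq2$, each edge
  $A^\bullet B^\circ$ of $\QB^\bullet(n,k)$ is of one of three kinds
  (see steps (B1)--(B9) and the proof of Lemma~14 in~\cite{KS17}):
  \begin{enumerate}[label=(\alph*)]
  \item it is an edge of $\QK(n-1,k)$;
  \item $A=C\langle n\rangle$ and $B$ is $D$ or $D\langle n-1\rangle$,
    for an edge $C^\bullet D^\circ$ of $\QK(n-1,k)$;
  \item for an edge $C^\bullet D^\circ$ of $\QB^\circ(n-2,k-1)$, we
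    have $A=g_n(C)$, while $B=g_n(D)$ if the code of $D$ ends in $d$,
    and $B=g_{n-1}(D)$ otherwise.
  \end{enumerate}
  In particular, for all $k\geq1$, an edge $A^\bullet B^\circ$ of
  $\QB^\bullet(n,k)$ with $a_k<d$ has $b_k<d$.

  Kind (a) is compatible by induction. In (b), the last entries of
  compatible codes are weakly increased and end up distinct, which
  preserves compatibility. In (c), appending $d$ to both codes
  preserves~\ref{i:c1}. It also preserves~\ref{i:c2} if the code of $D$
  already ends in $d$. If it does not, then neither does the code of
  $C$, by the preceding remark with colours reversed. Appending $d$ and
  $d-1$ then preserves both conditions.
\end{proof}


\section{Adding the remaining edges}
\label{sec:edges}

In dimension at least four, a neighbour can be passed from one vertex
to another along a link.

\begin{lemma}\label{l:add}
  Let $d\geq4$, and let $G$ be a quadrangulation of a triangulation of
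  $\proj d$. Suppose that every facet containing $A$ is a star at $A$,
  that $A$ is linked to $A'$, and that $B\neq A'$ is adjacent in $G$ to
  $A$ but not to $A'$. Then a sequence of folds gives a triangulation
  of $\proj d$ with quadrangulation $G+A'B$. Linked pairs remain
  linked, and each new facet is a star at $A$ or $A'$ whose other
  vertices are neighbours of $A$ in $G$.
\end{lemma}
\begin{proof}
  Let $\beta+A$ and $\beta+A'$ be facets linking $A$ to $A'$. Since $B$
  is not adjacent to $A'$, it is not a vertex of $\beta$. Fix a
  $(d-2)$-face $\rho$ of $\beta$, and let $\tau$ denote the ridge
  $\rho+A$ of the facet $\beta+A$.

  We first use folds whose face $\alpha$ contains $A$, and do not put
  their new edges into $G$. The facets created by such a fold are stars
  at $A$, so $G$ remains a quadrangulation by Lemma~\ref{l:fold}. The
  two ridges that are cut contain edges of $G$, so no link is
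  destroyed.

  The facets containing $A$ are connected through ridges containing
  $A$. Take a shortest sequence $\sigma_0,\dots,\sigma_m$ of such
  facets with $B\in\sigma_0$ and $\tau\subset\sigma_m$, in which
  $\sigma_{i-1}$ and $\sigma_i$ share a ridge $\tau_i$ containing $A$.
  Put $\tau_{m+1}=\tau$. Suppose that $m\geq1$. By minimality, $B$ is
  not in $\sigma_1,\dots,\sigma_m$, and the ridges $\tau_i$ are
  distinct. Let $\alpha$ be the common $(d-2)$-face of $\tau_1$ and
  $\tau_2$ in $\sigma_1$. Fold along $\tau_2$ and the ridge $\alpha+B$
  of $\sigma_0$. Both copies of $\tau_2$ now lie in facets containing
  $B$, so there is a shorter sequence. Repeating this, we may assume
  that $m=0$.

  Now $\sigma_0=\tau+B$. Fold once more, along $\tau$ and another ridge
  of $\sigma_0$ containing $A$. This creates a ridge $\rho+B$ both of
  whose facets are stars at $A$, so no link uses it. Finally, fold
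  along this ridge and the ridge $\rho+A'$ of $\beta+A'$, and add the
  new edge $A'B$ to $G$. The two new facets are stars at $A'$. The ridge
  $\rho+A'$ contains edges of $G$, so again no link is destroyed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:critical}(ii)]
  We may assume that $k\geq2$. Start with the embedding of
  Theorem~\ref{t:emb}. We apply Lemma~\ref{l:add} only when $n\in A$
  and $A'\cap B=\emptyset$. The neighbours of such a set $A$ avoid $n$,
  so properties (ii) and (iii) of Theorem~\ref{t:emb} are preserved.

  First we add the edges with an end containing $n$. Let $n\notin B$,
  and let $\mathcal A$ be as in Lemma~\ref{l:moves}. Choose one element
  from each of the $k$ paths of $C_n-B$, including $n$. This gives a
  member of $\mathcal A$ that interlaces $B$, and so is already
  adjacent to $B$. As long as some member of $\mathcal A$ is not
  adjacent to $B$, Lemma~\ref{l:moves} and Theorem~\ref{t:emb}(iii)
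  give linked sets $A,A'\in\mathcal A$ of which only $A$ is adjacent to
  $B$. Lemma~\ref{l:add} adds the edge $A'B$.

  Now let $A'B$ be a missing edge with $n\notin A'\cup B$. One of its
  ends, say $A'$, avoids $1$, so $a'_k<d$. Replacing $a'_k$ by $d$
  gives a set $A\subseteq A'\cup\{n\}$ that contains $n$ and is linked
  to $A'$. It is disjoint from $B$, so the edge $AB$ is present, and
  Lemma~\ref{l:add} adds $A'B$.
\end{proof}

For $d=3$, the folds in Lemma~\ref{l:add} would duplicate edges of $G$.
In this case we build the embedding from two solid tori. We use the
edges of $C_n$ missed by a stable set as its coordinates, as Simonyi
and Tardos~\cite{ST20} do for $d=2$.

\begin{proposition}\label{p:three}
  For $k\geq2$, the graph $SG(2k+3,k)$ is a quadrangulation of
  $\proj3$.
\end{proposition}
\begin{proof}
  \emph{The interlacing edges.} Call $u\in\ZZ_n$ a \emph{gap} of a
  stable set if neither $u$ nor $u+1$ belongs to the set. Every
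  $A\in V(n,k)$ has three gaps and is determined by them. Integers
  $u_1<u_2<u_3<u_1+n$ represent the gaps of some $A$ exactly when
  $u_2-u_1$ and $u_3-u_2$ are odd. Put $p_i=u_i-i$. Then $V(n,k)$ is
  identified with the integer points of the prism
  \[
    \Pi=\{p\in\RR^3:\ p_1\leq p_2\leq p_3\leq p_1+2k\}
  \]
  whose coordinates have equal parity, taken modulo the screw motion
  \[
    \psi(p)=(p_2+1,\ p_3+1,\ p_1+2k+1).
  \]
  Note that $\psi^3$ is the translation by $(n,n,n)$.

  The planes $p_i\pm p_j\in2\ZZ$, $i\neq j$, cut $\RR^3$ into the
  standard tetrahedra of the body-centred cubic lattice. Each has two
  vertices with even coordinates and two with odd coordinates. Its four
  \emph{short} edges, with vectors $(\pm1,\pm1,\pm1)$, form a
  $K_{2,2}$. Each of its two \emph{long} edges changes one coordinate
  by $2$. The prism is a union of these tetrahedra, and $\psi$ permutes
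  them.

  A set interlaces $A$ exactly when it has one element in each path of
  $C_n-A$. If such a path has $g$ edges, the $g+1$ choices of the
  element shift the first $h$ of the corresponding gaps by $-1$ and the
  others by $+1$, for $0\leq h\leq g$. So the short edges at $A$
  correspond bijectively to the sets interlacing $A$. A long edge moves
  one element of $A$ by one position. Thus no edge becomes a loop in
  the solid torus $T=\Pi/\psi$. We obtain a triangulation of $T$ with
  vertex set $V(n,k)$, in which each interlacing pair is joined by
  exactly one short edge.

  \emph{The boundary torus.} The map $\psi$ permutes the three faces of
  $\Pi$ cyclically. For $j\in\ZZ_n$ and $0\leq h\leq k$, let $v(j,h)$
  be the vertex represented by $(j-2h,j-2h,j)$. These are the vertices
  of $\partial T$, and the only coincidences among them are
  \[
    s_j:=v(j-1,k)=v(j+1,0).
  \]
  As a set, $v(j,h)$ is $S_j\sm\{j+2-2h\}$, where
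  $S_j=\{j+2-2i:0\leq i\leq k\}$. Let $F_j=\{v(j,h):0\leq h\leq k\}$.
  The sets $S_j$ and $S_{j+1}$ alternate and partition
  $\ZZ_n\sm\{j+4\}$. So all members of $F_j$ are adjacent in $SG(n,k)$
  to all members of $F_{j+1}$. Such a pair is interlacing exactly when
  the two omitted elements are cyclically consecutive in
  $S_j\cup S_{j+1}$, that is, when it is an edge of the cycle
  \[
    Z_j:\quad v(j+1,0),\ v(j,0),\ v(j+1,1),\ v(j,1),\ \dots,\
    v(j+1,k),\ v(j,k).
  \]
  The torus $\partial T$ is tiled by the rhombi
  \[
    v(j,h),\ v(j-1,h),\ v(j,h+1),\ v(j+1,h+1)
    \qquad(j\in\ZZ_n,\ 0\leq h<k),
  \]
  each divided by the long edge from $v(j-1,h)$ to $v(j+1,h+1)$.
  Pushing $Z_{j-1}$ across the $k$ rhombi with parameter $j$ gives
  $Z_j$. So the $Z_j$ are isotopic simple closed curves on
  $\partial T$, no two of which cross. Since
  $(j-2k,j-2k,j)=\psi^{-2}(j+2,j+2,j+2)$, the ends of a lift of $Z_j$
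  differ by $\psi^{-2}$. Hence $Z_j$ winds twice around $T$.

  \emph{The second solid torus.} Glue a solid torus $T'$ to $T$ so that
  the $Z_j$ are meridians of $T'$. The result is the lens space
  $L(2,1)=\proj3$. Span each $Z_j$ by two discs
  $\Delta_j,\Delta'_j\subset T'$, in the cyclic order
  $\dots,\Delta_j,\Delta'_j,\Delta_{j+1},\dots$. Triangulate $\Delta_j$
  as a fan from the first vertex $s_j$ of $Z_j$, and $\Delta'_j$ as a
  fan from its last vertex $s_{j+1}$. We take the discs to have
  disjoint interiors, except that $\Delta'_{j-1}$ and $\Delta_j$ share
  their edges from $s_j$ to $F_j$.

  The region between $\Delta'_{j-1}$ and $\Delta_j$ consists of $k$
  pyramids with apex $s_j$, one over each rhombus with parameter $j$.
  Divide each into two tetrahedra, following the division of its base.
  The region between $\Delta_j$ and $\Delta'_j$ is a ball $M_j$. If
  $z_1,\dots,z_{2k+2}$ are the vertices of $Z_j$ in the above order,
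  then $\partial M_j$ consists of the triangles $z_1z_iz_{i+1}$ and
  $z_iz_{i+1}z_{2k+2}$. This is the boundary complex of the cyclic
  $3$-polytope. Fill it with the tetrahedra
  \[
    z_iz_{i+1}z_{i'}z_{i'+1}\qquad(1\leq i,\quad i+2\leq i'\leq2k+1),
  \]
  the projections of the lower facets of the cyclic $4$-polytope
  (see~\cite{Zie95}). Any two vertices of $Z_j$ are now joined by
  exactly one edge of $M_j$.

  \emph{The graph.} Let $G$ consist of the short edges of $T$ and, for
  each $j$, the edges of $M_j$ between $F_j$ and $F_{j+1}$. It meets
  each tetrahedron of $T$ or $M_j$ in a $K_{2,2}$, and each tetrahedron
  of a pyramid in a $K_{1,3}$. It remains to show that each
  non-interlacing edge $AB$ of $SG(n,k)$ occurs exactly once in $G$.

  In the cyclic order of $A\cup B$, there are equally many consecutive
  pairs within $A$ and within $B$, and at least one of each. Each such
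  pair encloses an element outside $A\cup B$, and there are only three
  of these elements. So there is exactly one pair of each kind. Adding
  an element between the two members of each pair extends $A,B$ to
  alternating $(k+1)$-sets, which are $S_j$ and $S_{j+1}$ for some $j$.
  Thus $AB$ occurs in $M_j$.

  The only sets lying in two of the families $F_j$ are the sets
  $s_j\in F_{j-1}\cap F_{j+1}$. Suppose that $A\in F_j$ is not of this
  form. Then $AB$ occurs in two balls only if $B=s_j$, and it is then a
  single edge shared by $M_{j-1}$ and $M_j$. If $A=s_j$ and $B=s_{j'}$,
  then $j'-j\in\{\pm1,\pm3\}$, and these four residues are distinct
  because $n\geq7$. The values $\pm1$ give interlacing pairs, and for
  $\pm3$ the edge occurs in just one ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  If $k=1$ or $d=1$, then $SG(n,k)=XG(n,k)$, and
  Theorem~\ref{t:critical}(i) applies. For $k\geq2$, the case $d=3$ is
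  Proposition~\ref{p:three}, and the case $d\geq4$ follows from
  Theorem~\ref{t:critical}(ii).

  Let $d=2$ and $k\geq2$. A triangulation of $\proj2$ with $N$ vertices
  has $2N-2$ triangles. Each triangle contains two edges of a
  quadrangulation, and each edge lies in two triangles. So every
  quadrangulation with $N$ vertices has $2N-2$ edges. The spanning
  subgraph $XG(n,k)$ already has this many. It misses the edge between
  $A=\{1,3,\dots,2k-1\}$ and $B=\{4,6,\dots,2k+2\}$, because $a_k=0$
  and $b_{k-1}=1$ violate~\ref{i:c1}. Hence $SG(n,k)$ has too many
  edges.
\end{proof}


\section{Conclusion}
\label{sec:conclusion}

We leave two questions unanswered.

The sphere $\KK$ of Section~\ref{sec:construction} is an ordinary
simplicial complex, as is the sphere in~\cite{KS17}. Folds create faces
with equal vertex sets even in the double cover. The definition of a
quadrangulation allows this, but we do not know whether it can be
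avoided in Theorem~\ref{t:main}.

One may also try to go beyond $SG(n,k)$. For $k\geq2$ and
$n\in\{2k+1,2k+2\}$, the Kneser graph has too many edges to
quadrangulate $\proj{n-2k}$. In higher dimensions we know of no
obstruction.

\begin{problem}
  Is $KG(n,k)$ a quadrangulation of $\proj{n-2k}$ whenever
  $n\geq2k+3$?
\end{problem}


\begin{thebibliography}{99}

\bibitem{FG82} M.~Ferri and C.~Gagliardi, Crystallisation moves,
  \emph{Pacific J. Math.} 100 (1982), 85--103.

\bibitem{KLNNO} T.~Kaiser, O.-H.~S.~Lo, A.~Nakamoto, Y.~Nozaki and
  K.~Ozeki, Colouring normal quadrangulations of projective spaces,
  arXiv:2503.23057.

\bibitem{KS15} T.~Kaiser and M.~Stehl\'{\i}k, Colouring
  quadrangulations of projective spaces, \emph{J. Combin. Theory
  Ser.~B} 113 (2015), 1--17.

\bibitem{KS17} T.~Kaiser and M.~Stehl\'{\i}k, Schrijver graphs and
  projective quadrangulations, in \emph{A Journey Through Discrete
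  Mathematics}, Springer, 2017, 505--526. We follow the notation and
  numbering of arXiv:1604.01582.

\bibitem{KS20} T.~Kaiser and M.~Stehl\'{\i}k, Edge-critical subgraphs
  of Schrijver graphs, \emph{J. Combin. Theory Ser.~B} 144 (2020),
  191--196.

\bibitem{KS22} T.~Kaiser and M.~Stehl\'{\i}k, Edge-critical subgraphs
  of Schrijver graphs II: The general case, \emph{J. Combin. Theory
  Ser.~B} 152 (2022), 453--482; arXiv:2007.09204.

\bibitem{Lov78} L.~Lov\'asz, Kneser's conjecture, chromatic number, and
  homotopy, \emph{J. Combin. Theory Ser.~A} 25 (1978), 319--324.

\bibitem{RS72} C.~P.~Rourke and B.~J.~Sanderson, \emph{Introduction to
  Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Sch78} A.~Schrijver, Vertex-critical subgraphs of Kneser
  graphs, \emph{Nieuw Arch. Wisk. (3)} 26 (1978), 454--461.

\bibitem{ST20} G.~Simonyi and G.~Tardos, On $4$-chromatic Schrijver
  graphs: their structure, non-$3$-colorability, and critical edges,
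  \emph{Acta Math. Hungar.} 161 (2020), 583--617.

\bibitem{Zie95} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer,
  1995.

\end{thebibliography}

\end{document}
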